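\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\fillvol}{\operatorname{Fillvol}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\Arank}{\operatorname{asrk}}
\newcommand{\rstr}{\mathbin{\llcorner}}
\newcommand{\bdry}{\partial}

\begin{document}

\title[The sub-Euclidean isoperimetric inequality]{A short proof of the sub-Euclidean isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wenger showed that in a complete quasiconvex metric space with cone type inequalities, cycles of dimension at least the asymptotic rank satisfy a sub-Euclidean isoperimetric inequality. We give a short proof of this theorem in its full generality. Beyond the foundations of the theory of integral currents, it uses only Ekeland's principle and Gromov's compactness theorem. It needs no thick-thin decomposition and no filling theorem for thin cycles. The isoperimetric inequality of Euclidean type, on which the earlier proofs build, is obtained along the way.
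\end{abstract}

\maketitle

\section{Introduction}

The Euclidean rank of a proper cocompact ${\rm CAT}(0)$-space is the largest dimension of a flat in it. Wenger \cite{W-rank} extended this invariant to all metric spaces $(X,d)$ as follows. Call $Y$ an asymptotic subset of $X$ if it is a Gromov-Hausdorff limit of spaces $(Y_j,r_j^{-1}d)$, where $Y_j\subset X$ and $r_j\to\infty$.

\begin{defn}
The asymptotic rank $\Arank(X)$ is the supremum of all $n$ such that some compact subset of $\R^n$ of positive Lebesgue measure has a biLipschitz embedding into an asymptotic subset of $X$.
\end{defn}

Suppose $X$ is complete, and let $\I_m(X)$ be its group of integral $m$-currents in the sense of Ambrosio and Kirchheim \cite{AK}. An $m$-cycle, $m\geq1$, is a $T\in\I_m(X)$ with $\bdry T=0$. Writing $\M$ for mass, set
\begin{align*}
 \fillvol(T)&:=\inf\{\M(S): S\in\I_{m+1}(X),\ \bdry S=T\},\\
 \FV_{m+1}(r)&:=\sup\{\fillvol(T): \text{$T$ an $m$-cycle with $\M(T)\leq r$}\}.
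\end{align*}
A cone type inequality for $\I_m(X)$ is a bound
\begin{equation}\label{eq:cone}
 \fillvol(T)\leq C\diam(\spt T)\,\M(T)
\end{equation}
for all $m$-cycles of bounded support. An isoperimetric inequality of Euclidean type for $\I_m(X)$ is a bound
\begin{equation}\label{eq:eucl}
 \fillvol(T)\leq D_m\M(T)^{\frac{m+1}{m}}
\end{equation}
for all $m$-cycles. Finally, $X$ is $Q$-quasiconvex if all $x,x'\in X$ are connected by a curve of length at most $Qd(x,x')$.

The purpose of this article is to give a short proof of the main result of \cite{W-rank}.

\begin{thm}[{\cite[Theorem 1.2]{W-rank}}]\label{thm:main}
Let $k\geq1$ and let $X$ be a complete metric space which is $Q$-quasiconvex for some $Q$ and admits cone type inequalities for $\I_1(X),\dots,\I_k(X)$. If $\Arank(X)\leq k$ then
\[
 \lim_{r\to\infty}\frac{\FV_{k+1}(r)}{r^{\frac{k+1}{k}}}=0.
\]
\end{thm}

The theorem is the starting point of Peteranderl's recent linear isoperimetric inequality for Hadamard spaces of finite asymptotic Nagata dimension \cite{Pet}. Stadler \cite{Sta} has shown that a linear inequality can fail in general, even for locally compact Hadamard spaces.

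We know of two earlier proofs. The original one rests on three separate theorems: the inequality \eqref{eq:eucl} of Gromov \cite{G-fill} and Wenger \cite{W-eucl}, the thick-thin decomposition \cite{W-cpt}, and the theorem that weak convergence of cycles of bounded mass implies convergence in filling volume \cite{W-flat}. Goldhirsch and Lang \cite{GL} found a considerably simpler proof. It is written for proper spaces, with the remark that almost minimal currents can be used in general. They take \eqref{eq:eucl} as given and replace the decomposition by a variational approximation of cycles due to Huang, Kleiner and Stadler \cite[Proposition 4.2]{HKS}, for which they prove further estimates. From these they derive a filling theorem for thin cycles \cite[Theorem 3.2]{GL}, and from that a uniform version of the convergence theorem. They then obtain a restricted form of Theorem~\ref{thm:main}, and deduce the general form afterwards.

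We keep Wenger's plan, which is to rescale a sequence of counterexamples and find a non-zero $(k+1)$-current in the limit. We also keep the idea from \cite{HKS,GL} of lowering the mass of a cycle against a penalty in filling volume. Three observations remove most of the remaining work.

\begin{enumerate}
\item The approximation of $m$-cycles does not require \eqref{eq:eucl} in dimension $m$. It follows from \eqref{eq:eucl} in dimension $m-1$ and the cone type inequality, and it then gives \eqref{eq:eucl} in dimension $m$ at once. Thus a single argument (Section~\ref{sec:density}) replaces both \cite{W-eucl} and the decomposition theorem. It uses no covering theorem and no existence of minimizers, so properness plays no role.
\item Thin cycles need never be filled. After one approximation, in dimension $k$, the supports are uniformly compact, and all iterated slices lie in these same sets. We may therefore cut a cycle into finitely many small pieces in one step, with nothing left over. A short induction (Proposition~\ref{prop:null}) then takes the place of the thin cycle theorem and of the general convergence theorem.
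\item That induction only involves sets of small diameter, so we may truncate the metric before passing to the limit. No reduction to cycles of controlled diameter, and no restricted form of the theorem, is needed.
\end{enumerate}

The other techniques we use are known. Lemma~\ref{lem:filling}, with the differential inequality behind it, is the argument of \cite[Theorem 10.6]{AK} and \cite[Lemma 3.4]{W-eucl}. Cutting off balls of small volume goes back to \cite{G-fill}, and the induction by slicing in Proposition~\ref{prop:null} is modelled on \cite{W-flat}. Lytchak \cite{Lyt} has applied Ekeland's principle to cycles in ${\rm CAT}(0)$-spaces, with \eqref{eq:eucl} as an input. Everything we need beyond Section~\ref{sec:prelim} is proved below.

\section{Preliminaries}\label{sec:prelim}

This section lists the results that are used without proof. Balls $B(x,r)$ are closed, and $\dist(x,\emptyset)=\infty$.

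\subsection{Integral currents}
Our reference is \cite{AK}. An $m$-current $T$ in a complete metric space $X$ acts on tuples $(f,\pi_1,\dots,\pi_m)$ of Lipschitz functions with $f$ bounded. The action extends to bounded Borel functions $f$, and
\begin{equation}\label{eq:mass}
 |T(f,\pi_1,\dots,\pi_m)|\leq\prod_{l=1}^m\lip(\pi_l)\int|f|\,d\|T\|.
\end{equation}
As in \cite{AK}, the finite measure $\|T\|$ is concentrated on a $\sigma$-compact set, and hence on $\spt T$. We identify currents supported in a closed set $K\subset X$ with currents in $K$. Push-forward by a $1$-Lipschitz map commutes with $\bdry$ and does not increase mass. Weak convergence means convergence on each tuple of Lipschitz functions. It passes to boundaries, and $\|T\|(O)$ is weakly lower semicontinuous for open sets $O$.

The elements of $\I_0(X)$ are the finite sums $\sum\theta_i[x_i]$ with distinct points $x_i$ and integers $\theta_i$, the mass being $\sum|\theta_i|$. For $m\geq1$ we have the following facts.

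\begin{itemize}
\item[(a)] \emph{Completeness.} The boundary maps $\I_m(X)$ to $\I_{m-1}(X)$ \cite[Theorem 8.6]{AK}, and $\I_m(X)$ is complete in the metric $\M(T-T')+\M(\bdry T-\bdry T')$ \cite[Sections 3 and 4]{AK}.
\item[(b)] \emph{Slicing} \cite[Theorems 5.6 and 5.7]{AK}. Let $T\in\I_m(X)$, let $\varrho:X\to\R$ be $1$-Lipschitz, and put $v(r):=\|T\|(\{\varrho\leq r\})$. For almost every $r$ such that $\{\varrho\leq r\}$ misses $\spt\bdry T$, the current $T\rstr\{\varrho\leq r\}$ is integral and its boundary has mass at most $v'(r)$.
\item[(c)] \emph{Compactness} \cite[Theorems 5.2 and 8.5]{AK}. If $X$ is compact, every sequence $T_j\in\I_m(X)$ with $\M(T_j)+\M(\bdry T_j)$ bounded has a subsequence converging weakly to an element of $\I_m(X)$.
\item[(d)] \emph{Rectifiability} \cite[Theorem 4.5]{AK}. The support of a non-zero $T\in\I_m(X)$ contains a biLipschitz image of a compact subset of $\R^m$ of positive measure.
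\end{itemize}

\subsection{The theorems of Ekeland and Gromov}
We use Ekeland's principle \cite{Ek} in the following form. Let $(E,d_E)$ be a complete metric space, $\Phi:E\to[0,\infty)$ continuous, and $p_0\in E$. Then there is $p\in E$ with
\[
 \Phi(p)+d_E(p,p_0)\leq\Phi(p_0)\quad\text{and}\quad \Phi(p)\leq\Phi(q)+d_E(p,q)\ \text{ for all $q\in E$.}
\]

Gromov's compactness theorem \cite[Section 6]{G-poly} concerns a sequence of compact metric spaces of uniformly bounded diameter. If, for each $t>0$, the spaces can be covered by a bounded number of balls of radius $t$, then the members of a subsequence embed isometrically into a single compact metric space.

\section{Lower density bounds for integral currents}\label{sec:density}

In the next three statements $X$ is a complete metric space and $m\geq1$. If $m\geq2$ we assume that \eqref{eq:eucl} holds for $(m-1)$-cycles, with a constant $D_{m-1}>0$. Put
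\[
 c_1:=1\qquad\text{and}\qquad c_m:=m^{-m}(3D_{m-1})^{1-m}\quad\text{for $m\geq2$.}
\]
We first show that a ball of small mass contains a piece with a much cheaper replacement.

\begin{lem}\label{lem:cut}
Let $R\in\I_m(X)$, $x\in\spt R$ and $t\in(0,\infty)$ with $t\leq\dist(x,\spt\bdry R)$. If $\|R\|(B(x,t))<c_mt^m$, then there are $r\in(0,t)$ and $W\in\I_m(X)$ such that $P:=R\rstr B(x,r)$ is integral,
\[
 \bdry W=\bdry P\qquad\text{and}\qquad \M(W)<\tfrac13\M(P).
\]
For any such $P$ and $W$, the cycle $U:=P-W$ satisfies
\begin{equation}\label{eq:gain}
 \M(R-U)+\tfrac12\M(U)<\M(R).
\end{equation}
\end{lem}

\begin{proof}
The function $v(r):=\|R\|(B(x,r))$ is positive and non-decreasing for $r>0$. Suppose there are no such $r$ and $W$. Then, by (b), for almost every $r\in(0,t)$ we have
\[
 0<v(r)\leq3\fillvol(\bdry P)\qquad\text{and}\qquad\M(\bdry P)\leq v'(r).
\]
If $m=1$ this gives $\bdry P\neq0$ and so $v'(r)\geq1$. If $m\geq2$ it gives $v(r)\leq3D_{m-1}v'(r)^{m/(m-1)}$. In both cases $(v^{1/m})'\geq c_m^{1/m}$ almost everywhere on $(0,t)$. Hence $v(t)\geq c_mt^m$, a contradiction.

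For \eqref{eq:gain}, add the inequalities $\M(R-U)\leq\M(R)-\M(P)+\M(W)$ and $\frac12\M(U)\leq\frac12\M(P)+\frac12\M(W)$.
\end{proof}

Ekeland's principle produces currents for which \eqref{eq:gain} is impossible. We apply it first to fillings and then to cycles.

\begin{lem}\label{lem:filling}
For every $W_0\in\I_m(X)$ there is $W\in\I_m(X)$ with $\bdry W=\bdry W_0$, $\M(W)\leq\M(W_0)$ and
\[
 \|W\|(B(x,t))\geq c_mt^m\qquad\text{for $x\in\spt W$ and $0<t\leq\dist(x,\spt\bdry W)$.}
\]
In particular, $\dist(x,\spt\bdry W)\leq(\M(W)/c_m)^{1/m}$ for all $x\in\spt W$.
\end{lem}

\begin{proof}
Equip $\{W\in\I_m(X):\bdry W=\bdry W_0\}$ with the complete metric $\frac12\M(W-W')$. Ekeland's principle, applied to $\Phi=\M$ and $p_0=W_0$, gives $W$ with $\M(W)\leq\M(W_0)$ and $\M(W)\leq\M(W-U)+\frac12\M(U)$ for all $m$-cycles $U$. The density bound follows from Lemma~\ref{lem:cut}.
\end{proof}

\begin{prop}\label{prop:cycle}
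Suppose in addition that \eqref{eq:cone} holds for $\I_m(X)$. Then for every $m$-cycle $T$ and every $s>0$ there is an $m$-cycle $R$ with
\[
 \M(R)\leq\M(T),\qquad\fillvol(T-R)\leq16Cs\,\M(T),
\]
and $\|R\|(B(x,t))\geq c_mt^m$ for all $x\in\spt R$ and $0<t\leq s$.
\end{prop}

\begin{proof}
Equip $\I_{m+1}(X)$ with the complete metric
\[
 \frac{\M(S-S')}{16Cs}+\frac{\M(\bdry S-\bdry S')}{4}.
\]
Let $S$ be given by Ekeland's principle for $\Phi(S):=\M(T-\bdry S)$ and $p_0=0$, and put $R:=T-\bdry S$. Then $\M(R)+\M(S)/(16Cs)\leq\M(T)$, which proves the first two claims. Comparing $S$ with $S+V$, where $V$ runs through the fillings of an $m$-cycle $U$, we also get
\begin{equation}\label{eq:almost-min}
 \M(R)\leq\M(R-U)+\frac{\M(U)}{4}+\frac{\fillvol(U)}{16Cs}.
\end{equation}

Suppose the density bound fails for some $x\in\spt R$ and $t\leq s$, and take $P$ and $W$ from Lemma~\ref{lem:cut}. We have $\spt\bdry W\subset B(x,s)$ and $\M(W)<c_ms^m$, so by Lemma~\ref{lem:filling} we may assume that $\spt W\subset B(x,2s)$. For $U=P-W$ the cone type inequality now gives $\fillvol(U)\leq4Cs\,\M(U)$. Thus \eqref{eq:almost-min} contradicts \eqref{eq:gain}.
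\end{proof}

Taking $s$ large, we recover the theorem of Gromov and Wenger.

\begin{cor}\label{cor:eucl}
If a complete metric space satisfies \eqref{eq:cone} for $m=1,\dots,k$, then it satisfies \eqref{eq:eucl} for $m=1,\dots,k$, with $D_m$ depending only on $m$ and $C$.
\end{cor}

\begin{proof}
By induction on $m$ we may apply Proposition~\ref{prop:cycle}. If $c_ms^m>\M(T)$, the density bound forces $R=0$. Hence \eqref{eq:eucl} holds with $D_m:=16Cc_m^{-1/m}$.
\end{proof}

\section{The sub-Euclidean isoperimetric inequality}\label{sec:proof}

From now on $X$ is complete and $Q$-quasiconvex and satisfies \eqref{eq:cone} for $m=1,\dots,k$. Given numbers $r_j>0$, we write $d_j:=r_j^{-1}d$ and $X_j:=(X,d_j)$. Passing from $X$ to $X_j$ divides the mass of an $m$-current by $r_j^m$, and leaves $Q$ and $C$ unchanged. By Corollary~\ref{cor:eucl}, we may therefore use \eqref{eq:eucl} and Proposition~\ref{prop:cycle} for $m\leq k$, and Lemma~\ref{lem:filling} for $m\leq k+1$, in every $X_j$ with the same constants. Masses and filling volumes of currents with index $j$ are taken in $X_j$.

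\begin{prop}\label{prop:null}
Let $K_j\subset X_j$ be compact sets, $Z$ a compact metric space, and $\varphi_j:K_j\to Z$ maps with
\begin{equation}\label{eq:trunc}
 d_Z(\varphi_j(x),\varphi_j(x'))=\min\{d_j(x,x'),1\}.
\end{equation}
Let $0\leq m\leq k$ and let $T_j\in\I_m(X_j)$ be supported in $K_j$, with $\bdry T_j=0$ if $m\geq1$. If $L:=\sup_j\M(T_j)<\infty$ and $\varphi_{j\#}T_j\to0$ weakly, then $\fillvol(T_j)\to0$.
\end{prop}

\begin{proof}
We use induction on $m$. Fix $\varepsilon\in(0,\frac14)$. Since the hypotheses pass to subsequences, it suffices to show that $\liminf_j\fillvol(T_j)\leq\max\{2Q,6C\}\,\varepsilon L$. We may assume that the measures $\varphi_{j\#}\|T_j\|$ converge weakly to a finite measure $\mu$ on $Z$.

We first cut $T_j$ into small pieces. Cover $Z$ by balls $B(z_i,\varepsilon)$, $i=1,\dots,N$, and for $r\in(\varepsilon,2\varepsilon)$ put
\[
 \varrho_i:=\dist(\,\cdot\,,\{z_1,\dots,z_i\}),\qquad T_j^i:=T_j\rstr\{\varrho_i\circ\varphi_j\leq r\},\qquad T_j^0:=0.
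\]
For almost every $r$, all $T_j^i$ are integral and $\mu(\{\varrho_i=r\})=0$ for all $i$. If $m\geq1$, then (b) and Fatou's lemma also give
\[
 \int_\varepsilon^{2\varepsilon}\liminf_{j\to\infty}\sum_{i=1}^N\M(\bdry T_j^i)\,dr\leq NL.
\]
We can therefore fix such an $r$ for which, if $m\geq1$, the masses $\M(\bdry T_j^i)$ are bounded after passing to a subsequence.

For each $i$ we have $\varphi_{j\#}T_j^i\to0$ weakly. Indeed, let $h>0$ and let $\chi:Z\to[0,1]$ be a Lipschitz function equal to $1$ on $\{\varrho_i\leq r\}$ and to $0$ on $\{\varrho_i\geq r+h\}$. For every tuple $(f,\pi)$ on $Z$ we have $\varphi_{j\#}T_j(\chi f,\pi)\to0$, so \eqref{eq:mass} gives
\[
 \limsup_{j\to\infty}|\varphi_{j\#}T_j^i(f,\pi)|\leq\sup|f|\prod_{l=1}^m\lip(\pi_l)\;\mu(\{r\leq\varrho_i\leq r+h\}).
\]
The right-hand side tends to $0$ with $h$.

The pieces $P_j^i:=T_j^i-T_j^{i-1}$ are the restrictions of $T_j$ to the sets of a partition of $K_j$, and $\varphi_j$ maps $\spt P_j^i$ into $B(z_i,r)$. Since $4\varepsilon<1$, we conclude with \eqref{eq:trunc} that
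\[
 T_j=\sum_iP_j^i,\qquad\sum_i\M(P_j^i)\leq L,\qquad\diam(\spt P_j^i)\leq4\varepsilon,\qquad\varphi_{j\#}P_j^i\to0\text{ weakly.}
\]

Suppose $m=0$. The total multiplicity $P_j^i(1)$ is an integer and tends to $0$, so it vanishes for large $j$. Then $P_j^i$ is a sum of $\frac12\M(P_j^i)$ differences $[x]-[x']$ with $d_j(x,x')\leq4\varepsilon$. Joining each pair by a curve of length at most $4Q\varepsilon$ gives $\fillvol(T_j)\leq2Q\varepsilon L$.

Suppose $m\geq1$. The boundaries $\bdry P_j^i$ are again supported in $K_j$, their masses are bounded, and $\varphi_{j\#}\bdry P_j^i\to0$ weakly. By the induction hypothesis there are $W_j^i\in\I_m(X_j)$ with $\bdry W_j^i=\bdry P_j^i$ and $\M(W_j^i)\to0$. By Lemma~\ref{lem:filling} we may assume that, for large $j$, the support of $W_j^i$ lies within distance $\varepsilon$ of $\spt P_j^i$. Write
\[
 T_j=\sum_{i=1}^N(P_j^i-W_j^i)+W_j,\qquad\text{where}\quad W_j:=\sum_{i=1}^NW_j^i.
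\]
Each $P_j^i-W_j^i$ is a cycle whose support has diameter at most $6\varepsilon$, and $W_j$ is a cycle because $T_j$ is. Applying \eqref{eq:cone} to the former and \eqref{eq:eucl} to the latter, we obtain
\[
 \fillvol(T_j)\leq6C\varepsilon\Big(L+\sum_{i=1}^N\M(W_j^i)\Big)+D_m\M(W_j)^{\frac{m+1}{m}}.
\]
As $N$ does not depend on $j$, the right-hand side tends to $6C\varepsilon L$.
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion fails, there are $\delta>0$, $r_j\to\infty$ and $k$-cycles $T_j$ in $X_j$ with $\M(T_j)\leq1$ and $\fillvol(T_j)\geq2\delta$. Let $R_j$ be the cycle given by Proposition~\ref{prop:cycle} for $T_j$ and $s:=\delta/(16C)$. Then
\begin{equation}\label{eq:essential}
 \M(R_j)\leq1\qquad\text{and}\qquad\fillvol(R_j)\geq\delta.
\end{equation}
By \eqref{eq:eucl} there is $S_j\in\I_{k+1}(X_j)$ with $\bdry S_j=R_j$ and $\M(S_j)\leq D_k+1$. We choose it with the density bound of Lemma~\ref{lem:filling}, and put $K_j:=\spt S_j\supset\spt R_j$.

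Let $x\in K_j$ and $0<t\leq s$. Either $\dist(x,\spt R_j)\geq t$, or $B(x,2t)$ contains a ball of radius $t$ centered in $\spt R_j$. In both cases
\[
 (\|S_j\|+\|R_j\|)(B(x,2t))\geq\min\{c_{k+1}t^{k+1},c_kt^k\}.
\]
This measure has total mass at most $D_k+2$, so the number of points in a $5t$-separated subset of $K_j$ is bounded independently of $j$. Hence the closed sets $K_j$ are compact, and Gromov's theorem applies to the spaces $(K_j,\min\{d_j,1\})$. After passing to a subsequence, we obtain a compact metric space $Z$ and maps $\varphi_j:K_j\to Z$ satisfying \eqref{eq:trunc}.

These maps are $1$-Lipschitz, so by (c) we may assume that $\varphi_{j\#}S_j$ converges weakly to some $S\in\I_{k+1}(Z)$. Then $\varphi_{j\#}R_j\to\bdry S$ weakly, and Proposition~\ref{prop:null} together with \eqref{eq:essential} shows that $S\neq0$. By (d), $\spt S$ contains a biLipschitz image $Y$ of a compact subset of $\R^{k+1}$ of positive measure. Shrinking this subset, we may assume that $\diam Y<1$.

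By lower semicontinuity of mass on open sets, $\dist(y,\varphi_j(K_j))\to0$ for every $y\in Y$. Since $Y$ is compact, the maximum $\varepsilon_j$ of these distances tends to $0$ as well. Put
\[
 Y_j:=\{x\in K_j:\dist(\varphi_j(x),Y)\leq\varepsilon_j\}.
\]
The sets $\varphi_j(Y_j)$ converge to $Y$ in the Hausdorff distance. For large $j$ they have diameter less than $1$, so by \eqref{eq:trunc} they are isometric to $(Y_j,r_j^{-1}d)$. Thus $Y$ is an asymptotic subset of $X$, and $\Arank(X)\geq k+1$. This contradicts the hypothesis.
\end{proof}

\end{document}
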